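\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\X}{{\mathbb X}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fb}{{\mathfrak b}}
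\newcommand{\e}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\rd}{{\rm d}}

\title[Isotrivial Legendrian VMRT]{Contact manifolds with isotrivial Legendrian varieties of minimal rational tangents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every Legendrian submanifold $Z$ of projective space is the variety of minimal rational tangents (VMRT) of a contact manifold built from the Heisenberg group. We show that this model is not the only one. In each odd dimension at least five, there are a Legendrian submanifold $Z$ and infinitely many projective manifolds, contact along their general minimal rational curves, whose VMRT-structures have constant fiber $Z$, are pairwise inequivalent and are not locally homogeneous. Here $Z$ is the hyperplane reduction of a subadjoint variety. When $\dim Z\geq 2$, we classify all germs with this VMRT: they are the contact reductions of the adjoint variety by one vector field, and the marked germs are parameterized by a Slodowy slice.
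\end{abstract}

\maketitle

\section{Introduction}

{\bf Convention}
\begin{itemize}
\item[1.] Manifolds and maps are complex analytic unless we say otherwise. Points of $\BP W$ are lines in the vector space $W$. For a submanifold $Z\subset \BP W$, we denote by $\widehat T_\alpha Z\subset W$ its affine tangent space at $\alpha$.
\item[2.] On a contact manifold $M$, the contact distribution is $D$ and $L=TM/D$. A contact vector field is identified with its Hamiltonian, namely, its image in $L$.
\item[3.] A {\em Legendrian submanifold} is a connected projective submanifold $Z\subset\BP W$ of dimension $d\geq 1$ which spans a symplectic vector space $(W,\omega)$ of dimension $2d+2$ and whose affine tangent spaces are Lagrangian.
\end{itemize}

\bigskip
How much of the neighborhood of a minimal rational curve is determined by the variety of minimal rational tangents (VMRT)? Hwang asks in \cite[Question 1.10]{Hw26} whether a family whose general VMRT is a fixed projective manifold $Z$ must agree with the standard model for $Z$, and asks for a classification of the germs when it does not. We study this problem on contact manifolds.

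\begin{definition}\label{d.structure}
Let $M$ be a contact manifold of dimension $2d+3$ and let $Z\subset \BP W$ be a Legendrian submanifold of dimension $d$.
\begin{itemize}
\item[(i)] A {\em line} is an immersed rational curve $C$ in $M$ such that
$$TM|_C\cong \sO(2)\oplus\sO(1)^{\oplus d}\oplus \sO^{\oplus(d+2)}.$$
Then $L\cdot C=1$, so $C$ is tangent to $D$. The lines form a manifold $\sK_M$ of dimension $3d+2$. The pointed lines form a $\BP^1$-bundle $\rho:\sP_M\to\sK_M$. The evaluation $\mu:\sP_M\to M$ is a submersion and the tangent map $\tau:\sP_M\to\BP D$ is an immersion.
\item[(ii)] Let $\sC\subset\BP D$ be a submanifold which is proper and submersive over a neighborhood of $x\in M$. A {\em marking} is a conformally symplectic isomorphism $W\to D_x$ sending $Z$ to $\sC_x$.
\item[(iii)] The germ of $\sC$ over $x$ is a {\em $Z$-structure} if it admits a marking and comes from lines in the following sense. For each $\alpha\in\sC_x$, the germ $(M,x)$ can be placed in a contact manifold $M_\alpha$ so that the germ of $\sC$ at $\alpha$ is the image under $\tau$ of a germ of $\sP_{M_\alpha}$.
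\item[(iv)] A $Z$-structure is {\em isotrivial} if it admits markings at all points near $x$. An {\em equivalence} is a biholomorphic map of germs whose differential matches the two submanifolds $\sC$. A $Z$-structure is {\em locally homogeneous} if its germs at all points near $x$ are equivalent.
\end{itemize}
\end{definition}

The main source of $Z$-structures is a family of minimal rational curves on a projective manifold, with VMRT $Z$ at a general point, whose members through that point are lines in a Zariski-open contact subset. For isotrivial VMRT, equivalence of these structures at some pair of points amounts to the equivalence of neighborhoods of general members (\cite[Proposition 2.3]{Hw26}). In the contact setting, the standard model is the following one.

\begin{example}\label{e.model}
Let $N=W\times\C$ be the Heisenberg group of $\omega$, with identity $o$ and left-invariant contact form $\rd z-\frac12\omega(u,\rd u)$. By Hwang's theorem (\cite{Hw20}, \cite[Theorem 4.2]{Hw22}), the set
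$$\X=N\cup J,\qquad J=\bigcup_{\alpha\in Z}N/\exp(\widehat T_\alpha Z)$$
is a contact manifold in which $J$ is a smooth divisor. Each coset $y\cdot\exp(\C v)$ with $\alpha=[v]\in Z$ is completed to a line by the point $y\cdot\exp(\widehat T_\alpha Z)$. These lines give a homogeneous $Z$-structure on $N$, which we call the {\em Heisenberg model}.
\end{example}

Hwang's question thus takes the following form on contact manifolds.

\begin{question}\label{q.main}
Is every isotrivial $Z$-structure equivalent to the Heisenberg model? If not, what are the equivalence classes?
\end{question}

When $Z$ is a subadjoint variety, that is, the VMRT of a homogeneous contact manifold, Mok's recognition theorem \cite{Mo} shows that the VMRT determines the geometry. In dimension five, the work of Hwang and The \cite{HT} on multiply transitive $(2,3,5)$-distributions shows that a germ of a homogeneous Legendrian curve can belong to different homogeneous cone structures. Outside contact geometry, hyperplane sections of flag varieties give isotrivial VMRT-structures which are not locally homogeneous (\cite{BFM}; see \cite[Section 1.2]{Li}). To our knowledge, no negative answer to Question \ref{q.main} was known with $\dim Z\geq2$, and no isotrivial $Z$-structure was known which fails to be locally homogeneous.

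Let $\fg$ be a simple Lie algebra of type $B_r$ $(r\geq3)$, $D_r$ $(r\geq4)$, $F_4$, $E_6$, $E_7$ or $E_8$. Let $X\subset\BP\fg$ be its adjoint variety and $\wt Z\subset\BP\wt W$ its subadjoint variety. The linear automorphism group of $\wt Z$ has an open orbit in $\wt W$. For $w$ in this orbit, set $W=w^\perp/\C w$. The projection of $\wt Z\cap\BP(w^\perp)$ from $[w]$ is a Legendrian submanifold
$$Z_\fg\subset\BP W.$$
This is Buczy\'nski's {\em hyperplane reduction} \cite{Bu08} of $\wt Z$.

\begin{example}\label{e.list}
For $\fg=\mathfrak{so}_{d+6}$, the manifold $Z_\fg$ is a divisor of type $(1,1)$ in the product of $\BP^1$ and a $d$-dimensional quadric. It is a rational quartic curve for $d=1$ and the del Pezzo surface of degree six for $d=2$. For $F_4,E_6,E_7,E_8$, it has dimension $5,8,14,26$, respectively.
\end{example}

\begin{definition}\label{d.admissible}
Regard $\xi\in\fg$ as a contact vector field on $X$, and let $Y_\xi\subset X$ be the hyperplane section on which $\xi$ is tangent to $D$. A pair $(\xi,y)$ is {\em admissible} if $y\in Y_\xi$ and $\xi(y)$ belongs to the open orbit in $D_y\cong\wt W$. The local space of $\xi$-orbits in $Y_\xi$ near $y$ is then a contact manifold $M_\xi$. The projective lines contained in $Y_\xi$ induce an isotrivial $Z_\fg$-structure on it (Proposition \ref{p.reduction}), denoted by $\sC(\xi,y)$.
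\end{definition}

Our main result answers both parts of Question \ref{q.main} for $Z_\fg$.

\begin{theorem}\label{t.main}
Let $\fg$ be as above.
\begin{itemize}
\item[(i)] The structures $\sC(\xi,y)$ and $\sC(\xi',y')$ are equivalent if and only if an automorphism of $\fg$ sends $(\C\xi,y)$ to $(\C\xi',y')$. The Heisenberg model is one of these structures, with $\xi$ nilpotent.
\item[(ii)] If $\dim Z_\fg\geq2$, i.e., if $\fg$ is not of type $B_3$, then every $Z_\fg$-structure is equivalent to some $\sC(\xi,y)$.
\end{itemize}
\end{theorem}

In (ii) the VMRT is prescribed at one point only, and isotriviality is part of the conclusion. Every regular element $\xi$ belongs to an admissible pair, so there are ${\rm rank}(\fg)-1$ moduli even after the base point is forgotten. Infinitely many of these structures occur on projective manifolds.

\begin{theorem}\label{t.projective}
For each $\fg$ as above, there are infinitely many smooth projective varieties $M$ of dimension $2\dim Z_\fg+3$, each with a contact structure on a Zariski-open subset $M^o$ and a family of minimal rational curves, with the following properties.
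\begin{itemize}
\item[(i)] All members through a general point are lines in $M^o$, and the VMRT at that point is $Z_\fg\subset\BP W$.
\item[(ii)] The resulting $Z_\fg$-structures are nowhere locally homogeneous, and no two of them are equivalent at any pair of points.
\end{itemize}
In particular, the first part of Question \ref{q.main} has a negative answer on projective manifolds of every odd dimension at least five.
\end{theorem}

We do not determine exactly which $\xi$ occur on projective manifolds, and we do not claim Theorem \ref{t.main} (ii) for the quartic curve.

The proof views an arbitrary $Z$-structure as a deformation of $\X$. Rescaling by the dilations of $N$ gives such a deformation over $N$, and the problem is to continue it across $J$. For this we use, with a parameter, the method of \cite[Section 3]{Hw22}: the curves are completed inside a Grassmannian bundle, and a foliation is extended by Hartogs' theorem. Deformations of $\X$ with weights of one sign then classify the structures, in the spirit of Pinkham's theory \cite{Pi}. Contact reduction is the twistor form of the quaternionic reduction of Galicki and Lawson \cite{GL}. Theorem \ref{t.main} is analogous to the description of special symplectic connections by Cahen and Schwachh\"ofer \cite{CS}, who take the quotient of the complement of $Y_\xi$.

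Section \ref{s.reduction} constructs the reductions and identifies $\X$ with one of them. Section \ref{s.degeneration} describes the degeneration to the Heisenberg model for an arbitrary Legendrian submanifold. Section \ref{s.proof} classifies the marked $Z_\fg$-structures and proves the two theorems.

\section{Reductions of adjoint varieties}\label{s.reduction}

\begin{notation}\label{n.g}
Fix opposite Borel subalgebras $\fb^\pm\subset \fg$. Let $G$ be the adjoint group, $\kappa$ the Killing form and $\theta$ the highest root. The coroot $E=\theta^\vee$ defines the grading $\fg=\fg_{-2}\oplus\cdots\oplus\fg_2$. Exactly one simple root $\gamma$ has degree $1$, and it is long. Set $o=[e_\theta]\in X$ and $\wt W=\fg_{-1}=D_o$, with the symplectic form $\omega(u,v)=\kappa([u,v],e_\theta)$. Write $\dim \wt W=2d+4$. The Heisenberg group $\wt N=\exp(\fg_{-2}\oplus\fg_{-1})$ is identified with its open orbit through $o$. We use the following standard facts (see \cite{Bu06}, \cite{LM}, \cite{Ya}).
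\begin{itemize}
\item[(a)] The contact vector fields on $X$ form the Lie algebra $\fg$. We have $L=\sO(1)$, and the Hamiltonian of $\xi$ is $\kappa(\xi,\cdot)$.
\item[(b)] The projective lines on $X$ are lines in the sense of Definition \ref{d.structure}. Those through $o$ are the closures of $\exp(\C v)\cdot o$ for $[v]\in\wt Z$, and they lie in $\BP(\fg_1\oplus\fg_2)$. At each point of a line, the positive part of $TX$ along the line is the affine tangent space of the VMRT.
\item[(c)] The Legendrian submanifold $\wt Z$ is rational homogeneous, linearly normal and cut out by quadrics. With the Poisson bracket, these quadrics form the subalgebra $[\fg_0,\fg_0]\subset\mathfrak{sp}(\wt W)$. A conformally symplectic automorphism of $\wt W$ preserving $\wt Z$ extends to a graded automorphism of $\fg$.
\end{itemize}
The long roots $\gamma$ and $\theta-\gamma$ generate a subalgebra $\mathfrak{sl}_3$. Its principal nilpotent element $w=e_{-\gamma}+e_{\gamma-\theta}$ belongs to an $\mathfrak{sl}_2$-triple $(w,-2E,f)$ with $f\in\fg_1$. Hence $[\fg_0,w]=\wt W$, so $w$ lies in the open orbit, and the centralizers satisfy
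\begin{equation}\label{e.sl2}
\fg^w\subset\fg_{\leq0},\qquad \fg^f\subset\fg_{\geq0},\qquad \fg=[w,\fg]\oplus\fg^f.
\end{equation}
The {\em Slodowy slice} is $S=w+\fg^f$.
\end{notation}

By Bertini's theorem, $Z'=\wt Z\cap\BP(w^\perp)$ is smooth, connected and spans $w^\perp$. The vectors tangent to $\wt Z$ form a set of dimension at most $2d+3$. So do the sums $a+b$ with $[a],[b]\in\wt Z$ and $\omega(a,b)=0$. Since $w$ is general, it lies in neither set. Therefore the projection from $[w]$ embeds $Z'$, and its image is $Z=Z_\fg$.

\begin{proposition}\label{p.reduction}
Let $(\xi,y)$ be admissible. Along every line $C$ with $y\in C\subset Y_\xi$, the field $\xi$ has no zero, $Y_\xi$ is smooth and $TY_\xi|_C$ is globally generated. Moreover, $\sC(\xi,y)$ is an isotrivial $Z$-structure.
\end{proposition}

\begin{proof}
The field $\xi$ is tangent to $Y_\xi$. Along $Y_\xi$, the differential of its Hamiltonian restricts on $D$ to the Levi pairing with $\xi$, up to sign. So wherever $\xi\neq0$, the hypersurface $Y_\xi$ is smooth with $TY_\xi\cap D=\xi^\perp$, and its local orbit spaces are contact manifolds with distribution $\xi^\perp/\C\xi$. A line through $y$ lies in $Y_\xi$ exactly when it is tangent to $\xi(y)^\perp$. Thus these lines are parameterized by $Z'$ and their directions project to $Z$. The same holds at nearby points, because admissibility is an open condition on $Y_\xi$.

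Let $P\subset TX|_C$ be the positive part. The quotient $TX|_C/P$ is trivial and $\xi(y)\notin P_y$, so $\xi$ is nowhere contained in $P$. In particular $\xi$ has no zero on $C$. Since $P$ is Lagrangian in $D$, the Levi pairing with $\xi$ is a surjection $P\to L|_C=\sO(1)$. It follows that
$$TY_\xi|_C\cong\sO(2)\oplus\sO(1)^{\oplus d}\oplus\sO^{\oplus(d+3)},$$
and $\xi$ spans a trivial summand. Choose a $C^\infty$ submanifold $M_\alpha\subset Y_\xi$ of real codimension two which contains $C$ and is transverse to the orbits of $\xi$. It inherits from the local orbit spaces the structure of a complex contact manifold, in which $C$ is a line. The lines of $Y_\xi$ near $C$ project to deformations of $C$. Their tangent directions form a manifold of dimension $3d+3=\dim\sP_{M_\alpha}$. This verifies Definition \ref{d.structure} (iii).
\end{proof}

For $\xi\in w+\fg_{\geq0}$, the pair $(\xi,o)$ is admissible, and the identity of $W$ is a marking of $\sC(\xi,o)$.

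\begin{lemma}\label{l.normal}
Every admissible pair is $G$-conjugate to a pair $(\xi,o)$ with $\xi\in w+\fg_{\geq0}$. Such a pair can be moved into $S\times\{o\}$ by an element of $G$ which respects the markings.
\end{lemma}

\begin{proof}
The first statement follows from the definition. By (\ref{e.sl2}), we can move the components of $\xi$ of degrees $0$ and $1$ into $\fg^f$ by applying first $\exp(\fg_1)$ and then $\exp(\fg_2)$. Also $\fg_2\subset\fg^f$. These elements fix $o$ and act trivially on $D_o$.
\end{proof}

\begin{lemma}\label{l.extend}
Every conformally symplectic automorphism of $W$ preserving $Z$ is induced by a graded automorphism of $\fg$ preserving $\C w$.
\end{lemma}

\begin{proof}
Since $H^1(\wt Z,\sO)=0$, we have $H^0(Z,\sO(1))^*=w^\perp$. So the automorphism lifts to a linear automorphism of $w^\perp$ preserving $Z'$ and $\C w$. By Witt's theorem, it extends to a conformally symplectic automorphism $a$ of $\wt W$. Put $\wt Z_1=a(\wt Z)$ and $l=\omega(w,\cdot)$. Both $\wt Z$ and $\wt Z_1$ meet the hyperplane $l=0$ transversally along $Z'$.

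At $\alpha\in Z'$, write their affine tangent spaces as $\widehat T_\alpha Z'+\C u$ and $\widehat T_\alpha Z'+\C u_1$ with $l(u)=l(u_1)=1$. Both are Lagrangian, so $u_1\equiv u+b(\alpha)w$ modulo $\widehat T_\alpha Z'$. The function $b$ on $Z'$ is constant. After composing $a$ with the transvection $v\mapsto v-b\,l(v)w$, we may assume that $\wt Z$ and $\wt Z_1$ are tangent along $Z'$.

Every quadric $Q$ containing $\wt Z$ now restricts on $\wt Z_1$ to $c(Q)l^2$ for a constant $c(Q)$. Suppose that $c(Q)=1$ for some $Q$, and let $Q'\in{\rm Ker}(c)$. As $\wt Z_1$ is Legendrian, the Poisson bracket
$$\{Q-l^2,Q'\}=\{Q,Q'\}-2l\{l,Q'\}$$
vanishes on $\wt Z_1$. Since $\wt Z_1$ is irreducible and spans $\wt W$, we get $\{l,Q'\}\in\C l$. So ${\rm Ker}(c)$ preserves $\C w$, and $\dim[\fg_0,w]\leq2$, a contradiction. Hence $c=0$ and $\wt Z_1=\wt Z$. We conclude by Notation \ref{n.g} (c).
\end{proof}

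\begin{proposition}\label{p.model}
Set $Y=Y_w$, $B=X\cap\BP(\fg_{\leq0})\subset Y$ and $Y^o=Y\setminus B$.
\begin{itemize}
\item[(i)] $Y^o$ is smooth, and there is a surjective submersion $q:Y^o\to\X$ whose fibers are the orbits of $\exp(\C w)$. It identifies $\X$ with the contact reduction by $w$, and the Heisenberg model with $\sC(w,o)$.
\item[(ii)] $H^0(Y^o,L)=\fg/\C w$. If $d\geq2$, then $H^1(Y^o,L)=0$.
\end{itemize}
\end{proposition}

\begin{proof}
By the Bruhat decomposition, $X\setminus B$ is the union of $\wt N$ and the divisor $\wt J$ formed by the $\wt N$-orbits of the points $\C[v,e_\theta]$, where $\alpha=[v]\in\wt Z$. These orbits have dimension $d+3$. Differentiating $[v,[v,e_\theta]]=0$ shows that $\widehat T_\alpha\wt Z$ annihilates $[v,e_\theta]$. So the orbit over $\alpha$ is $\wt N/\exp(\widehat T_\alpha\wt Z)$.

The equation of $Y$ involves only the component in $\fg_1$. Consequently $Y\cap\wt N$ is the subgroup $N'=\exp(w^\perp\oplus\fg_{-2})$, and
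$$Y\cap\wt J=\bigcup_{\alpha\in Z'}\wt N/\exp(\widehat T_\alp\alpha\wt Z)=\bigcup_{\alpha\in Z'}N'/\exp(\widehat T_\alpha Z').$$
The central subgroup $\exp(\C w)\subset N'$ acts freely, with quotients $N$ and $J$. This defines $q$ as a map of sets. The lines of $Y$ meeting $N'$ cover $Y^o$. By Proposition \ref{p.reduction}, $Y^o$ is smooth and their evaluation map is a submersion. Its composition with $q$ is the natural submersion onto the family of pointed lines of Example \ref{e.model}, followed by the evaluation in $\X$. Thus $q$ is a holomorphic submersion, and (i) follows.

The set $B$ is the union of the cells $\exp(\fb^-)\cdot[e_\beta]$ for the long roots $\beta$ of degree at most $0$. Those of negative degree form the cone of lines through $[e_{-\theta}]$, of codimension $d+3$ in $X$. Among those of degree $0$, the largest cells belong to the long highest roots of the simple factors of $\fg_0$. The cell of a positive long root $\beta$ has codimension ${\rm ht}(\theta^\vee)-{\rm ht}(\beta^\vee)$, because a simple reflection between two distinct positive long roots changes the height of the coroot by one. This gives
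$$\begin{array}{c|cccccc}
\fg&\mathfrak{so}_7&\mathfrak{so}_{m}\ (m\geq8)&F_4&E_6&E_7&E_8\\ \hline
{\rm codim}_YB&2&3&4&5&7&11
\end{array}$$
The hypersurface $Y$ is Cohen--Macaulay. By Scheja's extension theorem \cite{Sc}, the restriction $H^i(Y,L)\to H^i(Y^o,L)$ is bijective for $i\leq{\rm codim}_YB-2$. Now (ii) follows from $0\to\sO_X\to L\to L|_Y\to0$ and Kodaira vanishing.
\end{proof}

\section{Degeneration to the Heisenberg model}\label{s.degeneration}

In this section, $Z\subset \BP W$ is any Legendrian submanifold.

\begin{definition}\label{d.gluing}
The dilations $\delta_c(u,z)=(cu,c^2z)$ of $N$ extend to $\X$ for $c\neq0$. A vector field $v$ has {\em weight} $j$ if $\delta_c^*v=c^jv$.
\begin{itemize}
\item[(i)] A {\em formal automorphism} of an open set $O\subset\X$ is a series $\psi_\e=\exp(\sum_{j\geq1}\e^jv_j)$, where the $v_j$ are contact vector fields on $O$. Let $\sA$ be the group of formal automorphisms of $N$ in which each $v_j$ has weight $j$. Such $v_j$ are polynomial.
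\item[(ii)] A {\em gluing datum} $\Psi$ is given locally along $J$ by formal automorphisms $\psi_\e$ of sets $O\setminus J$, taken up to composition on the left with formal automorphisms that are regular along $J$. We require that $\delta_c^{-1}\psi_\e\delta_c$ and $\psi_{c\e}$ define the same datum. The group $\sA$ acts on gluing data by composition on the right.
\item[(iii)] A {\em principal part} is a global section of $i_*(L|_N)/L$, where $i:N\to\X$ is the inclusion. Suppose that $\Psi'\equiv\Psi$ modulo $\e^j$. Locally we can write
$$\psi'_\e\equiv\psi_\e\circ\exp(\e^jv)\mod\e^{j+1}.$$
The fields $v$ are well defined modulo regular ones, because $\exp(\e^jv)$ is central modulo $\e^{j+1}$. They give a principal part $(\Psi'-\Psi)_j$ of weight $j$. This difference is additive, and it vanishes exactly when $\Psi'\equiv\Psi$ modulo $\e^{j+1}$.
\end{itemize}
\end{definition}

By Darboux's theorem, a marked $Z$-structure has an {\em adapted chart}: a contact isomorphism onto a neighborhood $U$ of $o\in N$ under which the marking becomes the identity. Two adapted charts differ by a contact map $\varphi$ fixing $o$ with $\rd_o\varphi|_W={\rm Id}$. Then $\varphi_\e=\delta_\e^{-1}\varphi\delta_\e$ extends holomorphically to $\e=0$, with a limit of the form $(u,z)\mapsto(u,cz+Q(u))$. The contact condition reads $2\,\rd Q=(1-c)\omega(u,\rd u)$, which forces $c=1$ and $Q=0$. So the Taylor series of $\varphi_\e$ belongs to $\sA$.

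We recall the following fact of Hwang and Mok \cite{HM01}, together with its proof.

\begin{lemma}\label{l.F}
On a $Z$-structure $\sC$, the lifts of the lines of the manifolds $M_\alpha$ form a foliation $\sF$ which depends only on $\sC$.
\end{lemma}

\begin{proof}
Let $\sT\subset T\sC$ be the inverse image of the affine tangent spaces of the fibers. On $\sP_{M_\alpha}$, it is the inverse image under $\rho$ of the distribution formed by the sections of the positive parts of the normal bundles. Hence $[\sF,\sT]\subset\sT$. Suitable generators of two such foliations differ by a vertical field $v$ with $[v,\sT]\subset\sT$. This says that $v$ is annihilated by the differentials of the Gauss maps of the fibers. The Gauss map of a nonlinear projective manifold is generically finite, so $v=0$.
\end{proof}

\begin{proposition}\label{p.gluing}
A marked $Z$-structure with an adapted chart determines a gluing datum $\Psi$. Composing the chart with $\varphi$ replaces $\Psi$ by $\Psi\circ\varphi_\e^{-1}$. The Heisenberg model in its own chart has the trivial datum.
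\end{proposition}

\begin{proof}
{\em Step 1: rescaling.} Regard $\sC$ as a submanifold of $U\times\BP W$ by left translation, and define
$$\sU=\{(y,\alpha,\e)\in N\times\BP W\times\C\mid \delta_\e y\in U,\ (\delta_\e y,\alpha)\in\sC\}.$$
This is a manifold, submersive over an open neighborhood of $N\times\{0\}$ in $N\times\C$. Its fibers over $\e\neq0$ are copies of $\sC$, and its central fiber is $N\times Z$. Let $\mu:\sU\to N$ be the projection. A local generator of $\sF$ has the form $v+\beta(y,[v])$, where $v$ is viewed as a left-invariant field and $\beta$ is tangent to $\BP W$. The corresponding foliation of $\sU$ is generated by $v+\e\beta(\delta_\e y,[v])$. It therefore extends to $\e=0$, where its leaves are the lifts of the cosets in Example \ref{e.model}.

{\em Step 2: completing the curves.} Fix such a coset $\ell$, with direction $\alpha\in Z$. Let $\sK\subset\sU$ be a small hypersurface transverse to the foliation at a point of the lift of $\ell$, with fibers $\sK_\e$ over the $\e$-line. Flow along the foliation gives coordinates $(k,t)$ on a neighborhood of $\sK_0\times\C$ in $\sK\times\C$. Projecting to $\sK$ the tangent spaces of the fibers of $(\mu,\e)$ defines a holomorphic map
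$$\iota(k,t)\in{\rm Gr}(d,T_k\sK_{\e(k)}).$$
For $\e\neq0$, the manifold $\sK_\e$ maps locally biholomorphically to $\sK_{M_\alpha}$, while $\sK_0$ maps in the same way to $\sK_\X$. In either case $k$ gives a line $C_k$, with normal bundle $\nu_k$, and $\iota(k,\cdot)$ is a piece of the embedding
$$C_k\to{\rm Gr}(d,H^0(\nu_k)),\qquad p\mapsto H^0(\nu_k(-p)).$$
The image consists of the subspaces $s\otimes\C^d$ of $\C^2\otimes\C^d\subset H^0(\nu_k)$. Such a curve is determined holomorphically by any three of its points: two of them are complementary in a $2d$-dimensional space, the third is the graph of an isomorphism between these, and the curve is formed by the graphs of its multiples. Taking three fixed values of $t$, we see that the curves $C_k$ form a holomorphic $\BP^1$-bundle $\rho:\sP\to\sK$. The map $\iota$ identifies a neighborhood of $\sK_0\times\C$ with a neighborhood of $\sP_0\setminus\Sigma$, where $\Sigma\subset\sP_0$ is the section at infinity. Note that $\Sigma$ has codimension two in $\sP$.

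{\em Step 3: extension across $\Sigma$.} On $\sP\setminus\Sigma$ we have two distributions $\sV\subset\sD$ tangent to the fibers of $\e$. They are the kernel of the differential of the evaluation map and the inverse image of $D$. For $\e\neq0$ we evaluate in $M_\alpha$, and near $\sP_0\setminus\Sigma$ we use $\mu$; the two definitions agree on the overlap.

At a point of $\sP$ representing a subspace $V\subset T_k\sK$, the space $\sV$ is a complement to ${\rm Ker}(\rd\rho)$ in $(\rd\rho)^{-1}(V)$. These complements form an affine bundle over $\sP$. By Hartogs' theorem, $\sV$ extends to a subbundle on all of $\sP$, which is integrable by continuity.

By Levi's extension theorem, $\sD$ is defined near a point of $\Sigma$ by a holomorphic relative $1$-form $\vartheta$ without divisorial zeros. The relative form $\vartheta\wedge(\rd\vartheta)^{d+1}$ is a section of the determinant of the relative conormal bundle of $\sV$. It has no zero outside $\Sigma$, hence no zero at all. So the local leaf spaces of $\sV$ are families of contact manifolds over the $\e$-line.

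{\em Step 4: the datum.} Let $p\in\Sigma$ be the point at infinity of $\ell$. By Darboux's theorem with a parameter, there is a map $\Phi$ from a neighborhood of $p$ to $\X$ with the following properties: it is constant along $\sV$, it pulls $D$ back to $\sD$, and on $\sP_0$ it is the evaluation map. Near $\sP_0\setminus\Sigma$, the map $\mu$ has the same properties. Hence locally
\begin{equation}\label{e.psi}
\Phi=\psi_\e\circ\mu
\end{equation}
for a family $\psi_\e$ of contact maps with $\psi_0={\rm Id}$. Choose the neighborhood so that the evaluation map on its central fiber has connected fibers, and let $O\subset\X$ be the image. Then $\psi_\e$ defines a formal automorphism of $O\setminus J$.

Another choice of $\Phi$ changes $\psi_\e$ on the left by a regular automorphism, and different transversals $\sK$ are identified by the flow. The lines with a given point at infinity form a connected set, along which the class of the germ of $\psi_\e$ is locally constant. So the local classes fit together along $J$. The homogeneity required in Definition \ref{d.gluing} (ii) comes from the symmetry $(y,\alpha,\e)\mapsto(\delta_cy,\alpha,\e/c)$ of $\sU$. By Lemma \ref{l.F} and the identity theorem, $\sP$, $\sV$ and $\sD$ depend only on $\sC$ and not on the $M_\alpha$. A change of chart replaces $\mu$ by $\varphi_\e\circ\mu$ in (\ref{e.psi}). For the Heisenberg model, the whole family is a product.
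\end{proof}

For the converse we use Tanaka's theorem (\cite{Ta}; see also \cite{Ze}) in the following form. Let $\Gamma\subset{\rm CSp}(W)$ be a closed subgroup. Suppose that no nonzero contact vector field of weight one preserves the left-invariant $\Gamma$-structure on $D\subset TN$; this is the vanishing of the first prolongation. Then the principal bundle of any $\Gamma$-structure on a contact distribution has a natural absolute parallelism, whose value at a point depends on a jet of fixed order of the structure.

\begin{proposition}\label{p.determine}
Assume that $\X$ has no nonzero contact vector field of positive weight. Let $\sC,\sC'$ be marked $Z$-structures with gluing data $\Psi,\Psi'$, and let $\sC'$ be isotrivial. If some $\varphi_\e\in\sA$ satisfies $\Psi\equiv\Psi'\circ\varphi_\e$ modulo every power of $\e$, then $\sC$ and $\sC'$ are equivalent as marked structures.
\end{proposition}

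\begin{proof}
We first show that $\Psi$ modulo $\e^m$ determines $\sU$ modulo $\e^m$. Set $R=\C[\e]/(\e^m)$. The datum glues the trivial deformations of $N$ and of the sets $O$ to a smooth deformation $\X_R$ of $\X$ over $R$, trivialized over $N$. By (\ref{e.psi}), the maps $\mu$ and $\Phi$ make $\sP$ modulo $\e^m$ a family of curves in $\X_R$ near the completion of $\ell$. The relative Douady space of $\X_R$ is smooth over $R$ at a line, because $H^1(\nu_k)=0$. The classifying map of our family is a local isomorphism on the central fiber, hence a local isomorphism over $R$. Thus $\sU$ modulo $\e^m$ is the locus of tangent directions, over $N$, of the universal family. This proves the assertion.

Putting $\e=1$ in $\varphi_\e=\exp(\sum\e^jv_j)$ gives a formal contact automorphism $\varphi$ of $(N,o)$. It is approximated to any order by the time-one flows of the fields $v_1+\cdots+v_m$, which are changes of adapted charts. By Proposition \ref{p.gluing} and the preceding paragraph, $\varphi$ sends the Taylor series of $\sC$ at $o$ to that of $\sC'$. In particular, the holomorphic map $y\mapsto\sC_y$ to the Hilbert scheme of $\BP W$ takes values formally, and hence actually, in the locally closed orbit ${\rm CSp}(W)\cdot Z$. So $\sC$ is isotrivial.

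Let $\Gamma\subset{\rm CSp}(W)$ be the stabilizer of $Z$. The markings of $\sC$ and of $\sC'$ form $\Gamma$-structures. If a field $v$ of weight one preserves the Heisenberg model, then $\exp(\e v)$ fixes the trivial gluing datum. So $v$ extends to $\X$ and is zero. Tanaka's theorem therefore gives parallelisms on the two principal bundles. By the approximation above, the formal lift of $\varphi$ preserves them. In the exponential coordinates of the parallelisms at the two markings, this lift is the identity. Hence $\varphi$ converges.
\end{proof}

\section{The Slodowy slice and the proofs of Theorems \ref{t.main} and \ref{t.projective}}\label{s.proof}

We return to $Z=Z_\fg$. The dilations act on $X$ in such a way that the vector fields in $\fg_i$ have weight $i$ and the map $q:Y^o\to\X$ is equivariant. The bracket with $w$ acts on local sections of $L|_{Y^o}$, and its kernel consists of the sections pulled back from $\X$.

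\begin{lemma}\label{l.class}
Let $j\geq1$.
\begin{itemize}
\item[(i)] $\X$ has no nonzero contact vector field of weight $j$.
\item[(ii)] Let $v$ be a principal part of weight $j$. Suppose that $q^*v$ is the principal part of a section $F\in H^0(N',L)$ of weight $j$. Then $[w,F]\in\fg_{j-1}$, and its class
$$\chi(v)\in\fg_{j-1}/[w,\fg_j]\cong\fg^f\cap\fg_{j-1}$$
depends only on $v$. It vanishes if and only if $v$ is the principal part of a contact vector field of weight $j$ on $N$.
\item[(iii)] If $d\geq2$, a section $F$ as in (ii) exists for every $v$.
\end{itemize}
\end{lemma}

\begin{proof}
By Proposition \ref{p.model}, $H^0(\X,L)$ is the kernel of ${\rm ad}(w)$ on $\fg/\C w$. This is $(\fg^w\oplus\C E)/\C w$, so (i) follows from (\ref{e.sl2}).

In (ii), the section $[w,F]$ has zero principal part, so it lies in the part of weight $j-1$ of $H^0(Y^o,L)=\fg/\C w$. For the same reason $F$ is unique modulo $\fg_j$. Thus $\chi(v)$ is well defined, and it vanishes exactly when $F$ can be chosen to descend to $N$.

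If $d\geq2$, the vanishing of $H^1(Y^o,L)$ gives a section on $N'$ with principal part $q^*v$. Its component of weight $j$, obtained by averaging over the circle $|c|=1$, has the same principal part. This proves (iii).
\end{proof}

For $\xi\in S$, let $[\Psi_\xi]$ be the $\sA$-orbit of the gluing data of the marked structure $\sC(\xi,o)$.

\begin{lemma}\label{l.KS}
Let $\xi,\xi'\in S$ satisfy $\xi'-\xi\in\eta+\fg_{\geq j}$, where $j\geq1$ and $\eta\in\fg^f\cap\fg_{j-1}$. For each $\Psi\in[\Psi_\xi]$, there is $\Psi'\in[\Psi_{\xi'}]$ such that $\Psi'\equiv\Psi$ modulo $\e^j$ and $\chi((\Psi'-\Psi)_j)$ is defined and equal to $\eta$.
\end{lemma}

\begin{proof}
Since we may compose both data with the same element of $\sA$, it suffices to treat one $\Psi$. We first describe it on $X$. Write $\xi=w+\xi_0+\xi_1+\xi_2$ and set
$$\xi_\e=\e\,\delta_\e^*\xi=w+\e\xi_0+\e^2\xi_1+\e^3\xi_2.$$
The hypersurfaces $Y_{\xi_\e}$ form a family $\sY\subset X\times\C$, which is smooth over $\C$ along $Y^o\times\{0\}$. By a {\em reduction map} we mean a map to $\X$, defined in $\sY$ near an open subset of $Y^o\times\{0\}$, which equals $q$ for $\e=0$ and is a local contact reduction by $\xi_\e$ for each $\e$.

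An adapted chart of $M_\xi$, viewed as a map $r$ on $Y_\xi$, gives a reduction map $\mu_\e=\delta_\e^{-1}r\delta_\e$ near $N'\times\{0\}$. Indeed, its limit is $q$ by the calculation preceding Lemma \ref{l.F}. Near a point of $Y^o\setminus N'$, Darboux's theorem gives a reduction map $\Phi_\e$. We claim that $\Psi$ is given by $\Phi_\e=\psi_\e\circ\mu_\e$. To see this, use a local section of $\mu_\e$ to lift the transversal $\sK$ of Proposition \ref{p.gluing} to a holomorphic family of projective lines in the hypersurfaces $Y_{\xi_\e}$. On the resulting $\BP^1$-bundle, the compositions of the evaluation with $\mu_\e$ and $\Phi_\e$ define one foliation. Its tangent spaces identify this bundle with $\sP$ and the foliation with $\sV$. So the two compositions can serve as $\mu$ and $\Phi$ in (\ref{e.psi}), proving the claim.

Now $\xi'_\e\equiv\xi_\e+\e^j\eta$ modulo $\e^{j+1}$. Consider the equation
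$$[g,w]=\eta$$
for a contact vector field $g$ on $X$. For the Hamiltonian of $g$, it is an ordinary differential equation along the orbits of $w$. It has a holomorphic solution $g_O$ near any point of $Y^o$, since $w$ does not vanish there. It also has a solution $g_N$ of weight $j$ on $\wt N$, since $w$ preserves the left-invariant contact form and is a coordinate vector field in suitable homogeneous coordinates.

Modulo $\e^{j+1}$, the map $\exp(\e^jg)$ pulls $\xi_\e$ back to $\xi'_\e$. Therefore
$$\mu'_\e=\mu_\e\circ\exp(\e^jg_N),\qquad\Phi'_\e=\Phi_\e\circ\exp(\e^jg_O)$$
are reduction maps for $\xi'$ to this order. The first is equivariant for the dilations, and the fibers of $q$ are connected. So it differs from the map given by an adapted chart of $M_{\xi'}$ by an element of $\sA$. Hence these two maps compute some $\Psi'\in[\Psi_{\xi'}]$ modulo $\e^{j+1}$. The field $g_O-g_N$ commutes with $w$, so it induces a local contact vector field $v$ on $\X\setminus J$, and
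$$\Phi'_\e\equiv\psi_\e\circ\mu_\e\circ\exp(\e^jg_O)\equiv\psi_\e\circ\exp(\e^jv)\circ\mu'_\e\mod\e^{j+1}.$$
Thus $q^*(\Psi'-\Psi)_j$ is the principal part of $F=-g_N|_{N'}$, and $[w,F]=\eta$.
\end{proof}

\begin{theorem}\label{t.marked}
The map $\xi\mapsto\sC(\xi,o)$ from the Slodowy slice $S$ to the set of equivalence classes of marked $Z_\fg$-structures is injective. It is bijective if $d\geq2$.
\end{theorem}

\begin{proof}
Suppose that $\xi\neq\xi'$ give equivalent marked structures. Then $[\Psi_\xi]=[\Psi_{\xi'}]$ by Proposition \ref{p.gluing}. Let $\eta\in\fg_{j-1}$ be the nonzero component of lowest degree of $\xi'-\xi$, and choose $\Psi,\Psi'$ as in Lemma \ref{l.KS}. We can write $\Psi'=\Psi\circ\exp(\sum\e^kv_k)$ with $v_k$ of weight $k$. Since $\Psi'\equiv\Psi$ modulo $\e^j$, we find successively that $v_1,\ldots,v_{j-1}$ have zero principal part, and so vanish by Lemma \ref{l.class} (i). Then $(\Psi'-\Psi)_j$ is the principal part of $v_j$. Lemma \ref{l.class} (ii) gives $\eta=0$, a contradiction.

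Let $d\geq2$, and let $\Psi$ be a gluing datum of a marked $Z_\fg$-structure $\sC$. We construct $\xi^{(j)}\in S$ and $\Psi^{(j)}\in[\Psi_{\xi^{(j)}}]$ with $\Psi^{(j)}\equiv\Psi$ modulo $\e^j$, starting from $\xi^{(1)}=w$. Given these, Lemma \ref{l.class} (iii) allows us to put
$$\eta=\chi((\Psi-\Psi^{(j)})_j),\qquad\xi^{(j+1)}=\xi^{(j)}+\eta.$$
Lemma \ref{l.KS} gives $\Psi'\in[\Psi_{\xi^{(j+1)}}]$ with $\Psi'\equiv\Psi$ modulo $\e^j$ and $\chi((\Psi-\Psi')_j)=0$. So $(\Psi-\Psi')_j$ is the principal part of a field $v_j$ of weight $j$ on $N$, and we take $\Psi^{(j+1)}=\Psi'\circ\exp(\e^jv_j)$.

For $j\geq4$ we have $\fg_{j-1}=0$, so $\xi^{(j)}$ no longer changes and we may take $\Psi'=\Psi^{(j)}$. The product of the remaining factors $\exp(\e^jv_j)$ is an element of $\sA$. By Lemma \ref{l.class} (i) and Proposition \ref{p.determine}, the marked structure $\sC$ is equivalent to $\sC(\xi^{(4)},o)$.
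\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Part (ii) is contained in Theorem \ref{t.marked}, and the Heisenberg model is $\sC(w,o)$ by Proposition \ref{p.model}. Conjugate pairs clearly give equivalent structures.

Conversely, suppose that $\sC(\xi,y)$ and $\sC(\xi',y')$ are equivalent. By Lemma \ref{l.normal}, we may assume that $y=y'=o$ and $\xi,\xi'\in w+\fg_{\geq0}$. The equivalence preserves $D$, which is spanned by $\sC$. So its differential is a conformally symplectic automorphism of $W$ preserving $Z$. By Lemma \ref{l.extend}, after applying an automorphism of $\fg$ and rescaling $\xi$, we may assume that the equivalence respects the markings. Moving $\xi$ and $\xi'$ into $S$ by Lemma \ref{l.normal}, we obtain $\xi=\xi'$ from Theorem \ref{t.marked}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.projective}]
Let $\lambda:\C^\times\to G$ be a dominant regular cocharacter with $\langle\gamma,\lambda\rangle=1$, and let $\xi$ be its derivative. The zeros of $\xi$ on $X$ are the points $[e_\beta]$. The differential of $\kappa(\xi,\cdot)$ does not vanish there, because $\beta(\xi)\neq0$. So $Y_\xi$ is smooth, and hence irreducible. We claim that a general point $y\in Y_\xi$ has the following three properties.

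(1) {\em The pair $(\xi,y)$ is admissible.} By (\ref{e.sl2}) and the dilations, $G\cdot S$ is an open cone in $\fg$. It meets the nilpotent cone, so it contains the regular nilpotent orbit. Kostant's slice contracts to a point of that orbit under conjugation and scaling, so $G\cdot S$ contains every regular element. Thus the Zariski-open set of admissible points of $Y_\xi$ is nonempty.

(2) {\em All lines through $y$ consist of $\lambda$-stable points.} The stable locus is the complement of $\BP\fb^+\cup\BP\fb^-$. The lines through $[e_{-\theta}]$ lie in $\BP(\fg_{-2}\oplus\fg_{-1})$, so they miss $\BP\fb^+$. The same then holds for each point of the open orbit $\{\kappa(e_\theta,\cdot)\neq0\}$ of the Borel subgroup, and this orbit meets $Y_\xi$. The argument for $\fb^-$ is symmetric.

(3) {\em The points of these lines have trivial stabilizer.} Only finitely many elements $g=\lambda(t)$ with $t\neq1$ fix a stable point, and they have finite order. If $g$ fixes a point $p$ on a line through $y$, then $y$ and $gy$ both lie on lines through $p$. By Notation \ref{n.g} (b), this gives $\kappa(y,gy)=0$. So it suffices to find one point of $Y_\xi$ with $\kappa(y,gy)\neq0$.

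We look for it in the subalgebra $\mathfrak{sl}_3$ of Notation \ref{n.g}. There $\xi$ and $g$ act as ${\rm diag}(a_1,a_2,a_3)$ and ${\rm diag}(g_1,g_2,g_3)$, where the $a_i$ are distinct integers and $g_i=t^{a_i}$. The $g_i$ are not all equal, because $\langle\gamma,\lambda\rangle=1$. Take a matrix $y$ of rank one with diagonal
$$(p_1,p_2,p_3)=(a_2-a_3,\ a_3-a_1,\ a_1-a_2).$$
Since $\sum p_i=\sum a_ip_i=0$, it defines a point of $Y_\xi$. Up to a nonzero factor,
$$\kappa(y,gy)=\Big(\sum g_ip_i\Big)\Big(\sum g_i^{-1}p_i\Big)=\Big|\sum g_ip_i\Big|^2.$$
If this vanished, one of the $g_i$ would be a proper convex combination of the other two. As they lie on the unit circle, they would all be equal. This proves (3).

Let $M^o$ be the quotient by $\lambda$ of the set of stable points of $Y_\xi$ with trivial stabilizer. It is a smooth quasi-projective contact variety. Let $M$ be any smooth projective compactification of $M^o$. Choose a nonempty invariant Zariski-open subset of $Y_\xi$ on which (1)--(3) hold, and let $M'\subset M^o$ be its image. By the proof of Proposition \ref{p.reduction}, the lines of $Y_\xi$ through this subset project to lines of $M^o$. The resulting pointed lines form a bundle over $M'$ with fiber $Z_\fg$. This bundle is irreducible of dimension $3d+3$, so it is dense in the universal family of a component of the space of rational curves on $M$. It is proper over $M'$, so it is the whole part of that universal family over $M'$. The component is therefore a family of minimal rational curves satisfying (i), and its $Z_\fg$-structures are the $\sC(\xi,y)$.

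The stabilizer of $\C\xi$ in ${\rm Aut}(\fg)$ has dimension ${\rm rank}(\fg)<\dim Y_\xi$, so it has no open orbit in $Y_\xi$. By Theorem \ref{t.main} (i), the structure is nowhere locally homogeneous. Finally, as $\lambda$ varies, we obtain infinitely many lines $\C\xi$ in the Cartan subalgebra, and each is conjugate under ${\rm Aut}(\fg)$ to only finitely many of the others. Choosing pairwise nonconjugate ones, we obtain (ii) from Theorem \ref{t.main} (i).
\end{proof}

\end{document}
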